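\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}

\begin{document}
\title{Sharp Fujita type results for quasilinear parabolic inequalities with convolution terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative solutions of
$$u_t-L_\A u\ge (K\ast u^p)u^q\quad\mbox{in }\R^N\times(0,\infty),$$
where $L_\A$ is weakly $m$-coercive, $p,q>0$, and $K$ behaves like $|x|^{-\beta}$ at infinity. For $m>2N/(N+1)$ and $\beta\le m$ we prove that only the zero solution exists if
$\max\{1,m-1\}<p+q\le m+(m-\beta)/N$. The upper bound is optimal whenever $\beta<N$. For the $m$-Laplacian, in the same range of $m$ and for every $0<\beta<N$, we find all pairs $(p,q)$ for which a nontrivial solution exists. Besides the Fujita line, the answer involves a second critical line for small $q$. As a special case we obtain the Fujita exponent of the heat equation with a Hartree nonlinearity.
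\end{abstract}

\noindent{\bf Keywords:} Fujita exponent; weakly coercive operators; $m$-Laplacian; Hartree nonlinearity.

\medskip
\noindent{\bf MSC:} 35K59, 35K92, 35B33, 35B53, 35R45

\section{Introduction and the main results}

This paper concerns the existence of nontrivial nonnegative solutions of
\begin{equation}\label{main}
u_t-L_\A u\ge (K\ast u^p)u^q\quad\mbox{in }Q:=\R^N\times(0,\infty),\qquad N\ge1,
\end{equation}
where $p,q>0$ and the convolution acts in $x$. The operator $L_\A u={\rm div}\,\A(x,u,\nabla u)$ is {\it weakly $m$-coercive}. This means that $\A$ is a Carath\'eodory map, $\A(x,z,0)=0$, and
\begin{equation}\label{coer}
\A(x,z,\xi)\cdot\xi\ge c_0|\A(x,z,\xi)|^{m'}\quad\mbox{for }z\ge0,
\end{equation}
with $c_0>0$, $m>1$ and $m'=m/(m-1)$. The standard examples are the $m$-Laplacian $\Delta_m$ and, for $m=2$, the mean curvature operator. The kernel is measurable and satisfies
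\begin{equation}\label{Klow}
K(x)\ge c(1+|x|)^{-\beta}
\end{equation}
for some $c,\beta>0$. For the existence results we also need
\begin{equation}\label{Kup}
K(x)\le C|x|^{-\beta},\qquad 0<\beta<N.
\end{equation}

We use the class $\mathcal S$ of \cite{FG}. A {\it solution} is a function $0\le u\in W^{1,m}_{\rm loc}(Q)$ such that $\A(x,u,\nabla u)\in L^{m'}_{\rm loc}(Q)$, $f:=(K\ast u^p)u^q\in L^1_{\rm loc}(Q)$, and
\begin{equation}\label{weak}
\iint_Q f\varphi\le\iint_Q u_t\varphi+\iint_Q\A(x,u,\nabla u)\cdot\nabla\varphi
\quad\mbox{for all }0\le\varphi\in C^1_c(Q).
\end{equation}
No initial condition is imposed, so our nonexistence results apply to the Cauchy problem with any data. The solutions we construct are locally Lipschitz up to $t=0$.

For the local source $u^q$ and the Laplacian, the critical exponent $1+2/N$ goes back to Fujita \cite{Fu}. For the $m$-Laplacian it becomes $m-1+m/N$, see Galaktionov \cite{G}. The nonlinear capacity method of Mitidieri and Pohozaev \cite{MP} gives nonexistence for the corresponding inequality when $\max\{1,m-1\}<q\le m-1+m/N$. Stationary inequalities with a convolution term were classified by Moroz and Van Schaftingen \cite{MV} for $m=2$, and by Ghergu, Karageorgis and Singh \cite{GKS} in the quasilinear case.

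The study of \eqref{main} was begun by Filippucci and Ghergu \cite{FG}, whose kernels satisfy \eqref{Klow}. They proved that there is no nontrivial solution if
\begin{equation}\label{old}
\beta<\frac m2,\qquad m>\frac{2N+1}{N+1},\qquad 2\max\{1,m-1\}<p+q\le m-1+\frac{N-\beta+m}{N+\beta};
\end{equation}
see also \cite{FG2}. Fino and Torebek \cite{FT} considered the equation with the Laplacian or a fractional Laplacian. For the Laplacian and $K=|x|^{-\beta}$ they obtained nonexistence for $2<p+q<2+(2-\beta)/N$, and global existence for $p+q>(N+2)/\beta$, $p>1$, $q\ge1$. They left the gap between these bounds, and hence the Fujita exponent, as an open question. In \cite{FT2} they showed that for $q=0$ the critical exponent is $(N+2)/\beta$, which is not the one given by scaling.

Set
$$\sigma_F:=m-1+\frac{N-\beta+m}{N}=m+\frac{m-\beta}{N},\qquad
\sigma_S:=\frac{(m-1)(2N-\beta)}{N-m}\quad(m<N).$$
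Our first result relaxes every condition in \eqref{old}.

\begin{theorem}\label{T1}
Assume \eqref{coer} and \eqref{Klow} with $0<\beta\le m$. Let $p+q>1$ and $p+q\ge m-1$. Then \eqref{main} has no nontrivial solution in either of the following cases:
\begin{enumerate}
\item[\rm(i)] $m>2N/(N+1)$ and $p+q\le\sigma_F$;
\item[\rm(ii)] $1<m\le 2N/(N+1)$ and $p+q<\sigma_S$.
\end{enumerate}
\end{theorem}

The test functions $u^{-d}\psi^k$ of \cite{FG} produce error terms that are controlled by $\int u^{(p+q)/2}$, and this forces $p+q>2\max\{1,m-1\}$. We test instead with $\min\{1,(\psi/u)^{p+q}\}$, where $\psi(x,t)$ is a variable truncation level. The errors then live on $\{u\ge\psi\}$, and their size there depends only on $\psi$. Test functions of this kind with a constant level are familiar in nonlinear potential theory \cite{KM}. We keep the Cauchy--Schwarz step of \cite{FG}, and we conclude with a discrete form of the differential inequality of Ikeda and Sobajima \cite{IS}. No comparison principle is used in this proof.

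For the $m$-Laplacian we give a complete answer, for all $0<\beta<N$. It involves the condition
\begin{equation}\label{tail}
\beta(p+2-m)>(N+m)(1-q).
\end{equation}

\begin{theorem}\label{T2}
Let $L_\A=\Delta_m$ with $m>2N/(N+1)$, let $K$ satisfy \eqref{Klow} and \eqref{Kup}, and let $p,q>0$. Then \eqref{main} has a nontrivial solution if and only if one of the following holds:
\begin{enumerate}
\item[\rm(i)] $m\le2$, $\ p+q>\sigma_F$, $\ p>(N-\beta)(2-m)/m$, and \eqref{tail};
\item[\rm(ii)] $m>2$, $\ q<1/(m-1)$, $\ p+q>\sigma_F$, and \eqref{tail};
\item[\rm(iii)] $m>2$, $\ q\ge1/(m-1)$, and either $p+q>\sigma_F$ or $p+q\le1-(N-\beta)(m-2)/m$.
\end{enumerate}
\end{theorem}

Condition \eqref{tail} appears because, for $q<1$, the source forces a positive solution to decay no faster than $|x|^{-\beta/(1-q)}$. The same mechanism is at work in the stationary problem \cite{MV,GKS}. In case (iii) solutions can keep a compact support, and this constraint disappears. The threshold $q=1/(m-1)$ is the analogue of the one found in \cite{PV} for the porous medium equation with a sublinear source. The proof uses barriers of Barenblatt type, as in the local theory \cite{G}. We record two consequences.

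\begin{corollary}\label{C1}
Let $0<\beta<N$ and $p,q>0$. The equation $u_t-\Delta u=(|x|^{-\beta}\ast u^p)u^q$ has a nontrivial nonnegative global solution $u\in\mathcal S$ if and only if
$$p+q>2+\frac{2-\beta}{N}\qquad\mbox{and}\qquad q>1-\frac{\beta p}{N+2}.$$
\end{corollary}

For $q\ge1$ the second condition is automatic. This answers the question of \cite{FT} for the Laplacian and nonnegative solutions. At $q=0$ the second line gives the exponent of \cite{FT2}.

\begin{corollary}\label{C2}
Let $L_\A u={\rm div}\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)$ and assume \eqref{Klow} with $\beta\le2$. If $1<p+q\le2+(2-\beta)/N$, then \eqref{main} has no nontrivial solution. If $p+q>2+(2-\beta)/N$, $q\ge1$ and \eqref{Kup} holds, then it has a positive solution.
\end{corollary}

Next we turn to the sharpness of Theorem \ref{T1} within the class \eqref{coer}.

\begin{theorem}\label{T3}
Assume \eqref{Kup}. In each of the following cases there is a weakly $m$-coercive operator for which \eqref{main} has a nontrivial solution:
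\begin{enumerate}
\item[\rm(i)] $m>2N/(N+1)$ and $p+q>\sigma_F$;
\item[\rm(ii)] $p+q\le1$;
\item[\rm(iii)] $m>2$, $N\ge2$, $\beta<1$, $q\ge1$ and $1<p+q<1+\beta(m-2)/(2m)$;
\item[\rm(iv)] $m=2$, $2<\beta<N-1$, $q\ge1$ and $p+q>2+(2-\beta)/(N-1)$.
\end{enumerate}
Moreover, if $m<N$, every number larger than $\sigma_S$ equals $p+q$ for some pair $(p,q)$ for which \eqref{main} with $L_\A=\Delta_m$ has a positive solution.
\end{theorem}

Thus, for $2N/(N+1)<m\le2$, $\beta\le m$ and $\beta<N$, nonexistence holds for all weakly $m$-coercive operators exactly when $1<p+q\le\sigma_F$. Parts (iii) and (iv) show that the hypotheses $p+q\ge m-1$ and $\beta\le m$ cannot be deleted from Theorem \ref{T1}, although the $m$-Laplacian needs neither. The last assertion, which also follows from \cite{GKS}, shows that $\sigma_S$ cannot be increased in Theorem \ref{T1}(ii).

We do not determine the exact range for general operators when $1<p+q<m-1$ or $\beta>m$. For $m\le2N/(N+1)$ we treat neither the endpoint $p+q=\sigma_S$ nor the analogue of Theorem \ref{T2}.

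Throughout, $B_R$ is the ball of radius $R$ about the origin, $c$ and $C$ are positive constants that may change from line to line, and
$$\sigma=p+q,\qquad\alpha=N-\beta,\qquad\mu(a)=m+a(m-2).$$
Note that $m>2N/(N+1)$ means $\mu(N)>0$.

\section{Proof of Theorem \ref{T1}}

Let $u$ be a solution of \eqref{main}. In this section $\sigma>1$ and $\sigma\ge m-1$. By mollification, \eqref{weak} holds for every bounded $0\le\varphi\in W^{1,m}(Q)$ with compact support in $Q$. Put $h(s)=1$ for $0\le s\le1$ and $h(s)=s^{-\sigma}$ for $s>1$.

\begin{lemma}\label{L1}
Let $\psi>0$ be locally Lipschitz on $\overline Q$, with $\psi\to0$ as $|x|+t\to\infty$. Suppose that $W:=|\psi_t|+|\nabla\psi|^m/\psi\in L^1(Q)$. Then
$$\iint_Q f\,h(u/\psi)\le C\iint_{\{u\ge\psi\}}W,\qquad C=C(m,\sigma,c_0).$$
\end{lemma}

\begin{proof}
For $0<\varepsilon<1$ let
$$h_\varepsilon=(h-\varepsilon)_+,\qquad H(s)=\int_0^sh_\varepsilon,\qquad s=\frac{u+\varepsilon}\psi.$$
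Let $\eta(t)$ be Lipschitz and nondecreasing, with $0\le\eta\le1$ and $\eta=0$ near $t=0$. The function $\varphi=\eta h_\varepsilon(s)$ vanishes where $\psi<\varepsilon^{1+1/\sigma}$. Hence it has compact support and is admissible in \eqref{weak}.

We have $\nabla\varphi=-\eta|h_\varepsilon'(s)|\psi^{-1}(\nabla u-s\nabla\psi)$. By \eqref{coer} and Young's inequality,
$$\A\cdot\nabla\varphi\le\eta\frac{|h_\varepsilon'(s)|}{\psi}\big(-c_0|\A|^{m'}+s|\A||\nabla\psi|\big)
\le C|h'_\varepsilon(s)|s^m\frac{|\nabla\psi|^m}{\psi}\le C\frac{|\nabla\psi|^m}{\psi}{\bf 1}_{\{s>1\}}.$$
The last step uses $\sigma\ge m-1$. Next,
$$u_th_\varepsilon(s)=\big(\psi H(s)\big)_t-\psi_t\big(H(s)-sh_\varepsilon(s)\big).$$
Since $\sigma>1$, we have $H\le\sigma/(\sigma-1)$ and $0\le H(s)-sh_\varepsilon(s)\le C{\bf 1}_{\{s>1\}}$. For a.e. $x$ the function $\psi H(s)$ is locally absolutely continuous in $t$ and tends to $0$ as $t\to\infty$. Therefore
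$$\int_0^\infty u_t\varphi\,dt\le-\int_0^\infty\eta'\psi H(s)\,dt+C\int_0^\infty|\psi_t|{\bf 1}_{\{s>1\}}dt
\le C\int_0^\infty|\psi_t|{\bf 1}_{\{s>1\}}dt.$$
So \eqref{weak} gives $\iint f\eta h_\varepsilon(s)\le C\iint_{\{u+\varepsilon>\psi\}}W$. Let $\eta\uparrow1$ and $\varepsilon\downarrow0$, using Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

\begin{lemma}\label{L2}
Let $\psi>0$ and $R\ge1$. For a.e. $t$ and every measurable $E\subset B_R$,
$$\int_Ef\,h(u/\psi)\,dx\ge cR^{-\beta}\Big(\int_E\min\{u,\psi\}^{\sigma/2}dx\Big)^2.$$
\end{lemma}

\begin{proof}
By \eqref{Klow}, the left side is at least $cR^{-\beta}\int_Eu^p\int_Eu^qh(u/\psi)$. Apply the Cauchy--Schwarz inequality and the identity $u^\sigma h(u/\psi)=\min\{u,\psi\}^\sigma$.
\end{proof}

We now choose the level $\psi$.

\begin{lemma}\label{L3}
Let $a,\nu>0$ and $\mu=\mu(a)$ satisfy $\nu\ge\mu$ and $\gamma:=a+\mu-N-\nu>0$. For $k,R>0$ put
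$$T=k^{2-m}R^m,\qquad g=\max\big\{1,\ |x|/R,\ (t/T)^{1/\nu}\big\},\qquad\psi=kg^{-a}.$$
Then, with $C$ independent of $k$, $R$ and $L\ge1$,
\begin{equation}\label{West}
W\le CkT^{-1}g^{-a-\mu}{\bf 1}_{\{g>1\}},\qquad\iint_{\{g>L\}}W\le CkR^NL^{-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Where $g=|x|/R>1$ we have $W=a^mkT^{-1}g^{-a-\mu}$. Where $g=(t/T)^{1/\nu}>1$ we have $W=(a/\nu)kT^{-1}g^{-a-\nu}$. This gives the first bound. The set $\{g\le L\}$ has measure $CR^NTL^{N+\nu}$, so the second follows by summing over dyadic values of $g$.
\end{proof}

\noindent{\it Proof of Theorem \ref{T1}.}
Suppose that $u$ is nontrivial. Define
$$e:=\beta+a\sigma+\nu-2(a+\mu).$$
In case (i), choose $a>N$ with $\mu=\mu(a)>0$ and take $\nu=\mu$. Then
$$\gamma=a-N>0,\qquad e=\beta-m+a(\sigma-m).$$
In case (ii), put $a_0=(N-m)/(m-1)$. Then $\mu(a_0)\le0$, $a_0+\mu(a_0)=N$ and $\beta+a_0\sigma<2N$. Taking $a>a_0$ close to $a_0$, and then $\nu>0$ small, we obtain $\nu\ge\mu$, $\gamma>0$ and $e<0$.

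Let $g_R,\psi_R,W_R$ be the functions of Lemma \ref{L3} with $k=1$ and $R\ge1$, and set
$$S(R)=\iint_Qf\,h(u/\psi_R).$$
By Lemmas \ref{L1} and \ref{L3}, $S(R)$ is finite. It is nondecreasing in $R$, and it is positive because $u$ is nontrivial.

Fix $R\ge2$. For $j\ge1$ write $L=2^j$ and
$$E_j=\{u\ge\psi_R,\ L/2<g_R\le L\},\qquad S_j=\iint_{E_j}f\,h(u/\psi_R).$$
The set $E_j$ lies in $\overline B_{RL}\times(0,R^mL^\nu]$. Lemma \ref{L2} on each time slice, followed by the Cauchy--Schwarz inequality in $t$, gives
$$S_j\ge c(RL)^{-\beta}L^{-a\sigma}\frac{|E_j|^2}{R^mL^\nu}.$$
Hence, by \eqref{West},
\begin{equation}\label{shell}
\iint_{E_j}W_R\le CR^{-m}L^{-a-\mu}|E_j|\le C\big(R^{\beta-m}L^eS_j\big)^{1/2}.
\end{equation}
Lemma \ref{L1} and \eqref{West} yield, for every $J\ge1$,
\begin{equation}\label{split}
S(R)\le C\sum_{j=1}^J\iint_{E_j}W_R+C_*R^N2^{-J\gamma}.
\end{equation}
Let $J$ be the least positive integer for which the last term is at most $S(1)/2$. Then $2^{J\gamma}\le CR^N$ and $J\le C\log R$. From now on the constants may depend on $S(1)$, but not on $R$.

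We claim that $R^{\beta-m}L^e\le C$ for $j\le J$. In case (ii) this is clear. In case (i),
$$R^{\beta-m}L^e=(RL)^{\beta-m}L^{a(\sigma-m)},$$
which is at most $1$ if $\sigma\le m$. If $\sigma>m$, we write $L^\gamma\le CR^N$ as $L^a\le C(RL)^N$ and get
$$R^{\beta-m}L^e\le C(RL)^{\beta-m+N(\sigma-m)}=C(RL)^{N(\sigma-\sigma_F)}\le C.$$
This proves the claim. Since $S(1)\le S(R)$, \eqref{shell} and \eqref{split} now give
$$S(R)^2\le C\Big(\sum_{j\le J}S_j^{1/2}\Big)^2\le C\log R\,\sum_{j\ge1}S_j.$$

On each $E_j$ we have $g_R>1$, so $g_{R/2}\ge2^{\min\{1,m/\nu\}}g_R$. Since also $u\ge\psi_R$ there, it follows that $h(u/\psi_{R/2})\le(1-c)h(u/\psi_R)$ on $E_j$. Thus $c\sum_jS_j\le S(R)-S(R/2)$. With $s_n=S(2^n)$ we have shown that $s_n^2\le Cn(s_n-s_{n-1})$, and so
$$\frac1{s_{n-1}}-\frac1{s_n}\ge\frac{s_n-s_{n-1}}{s_n^2}\ge\frac1{Cn}\qquad(n\ge1).$$
Summing over $n$ gives $1/s_0=\infty$, a contradiction. \qed

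\section{Proof of Theorem \ref{T2}}

In this section $\mu(N)>0$, so $\mu(b)>0$ for $0\le b\le N$. For $\sigma\ne m-1$ put
$$a_*=\frac{m+\alpha}{\sigma-m+1}.$$
A direct computation gives
\begin{equation}\label{ids}
\mu(a_*)=\frac{m(\sigma-1)+\alpha(m-2)}{\sigma-m+1},\qquad a_*(\sigma-1)=\alpha+\mu(a_*).
\end{equation}
The condition $\sigma>\sigma_F$ is equivalent to $0<a_*<N$. When it holds, $\sigma>\max\{1,m-1\}$, and \eqref{tail} is equivalent to $a_*(1-q)<\beta$. We shall use the standard estimate (see \cite[Lemma A.1]{MV})
\begin{equation}\label{conv}
|\cdot|^{-\beta}\ast(1+|\cdot|)^{-\gamma}\le C(1+|x|)^{\alpha-\gamma}\qquad\mbox{for }\alpha<\gamma<N.
\end{equation}

Our barriers are built from radial profiles $F_b(r)$, $0<b\le N$, which satisfy
\begin{equation}\label{prof}
-\Delta_mF_b=bF_b+rF_b',\qquad F_b(0)=1.
\end{equation}
For $b=N$ we take the Barenblatt profile, for which $F_N'=-(rF_N)^{1/(m-1)}$:
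$$F_N(r)=\Big(1-\frac{m-2}{m}r^{m'}\Big)_+^{\frac{m-1}{m-2}}\quad(m\ne2),\qquad F_N(r)=e^{-r^2/2}\quad(m=2).$$
For $b<N$ we use the following lemma.

\begin{lemma}\label{Lprof}
For $0<b<N$, problem \eqref{prof} has a decreasing $C^1$ solution with $c(1+r)^{-b}\le F_b\le C(1+r)^{-b}$.
\end{lemma}

\begin{proof}
Let $I=\int_0^rs^{N-1}F\,ds$ and $G=r^NF-(N-b)I$, and consider
$$F'=-(r^{1-N}G)_+^{1/(m-1)},\qquad F(0)=1.$$
Schauder's theorem, applied to the integrated form, gives a solution near $r=0$, and there $G\sim(b/N)r^N>0$. While $G>0$, the function $F$ decreases and $F>(N-b)r^{-N}I>0$. Moreover $G'=r^{N-1}(bF+rF')$. At a first positive zero of $G$ we would have $F>0$ and $F'=0$, hence $G'>0$, which is impossible. So $F$ extends to all $r>0$ with $G>0$, and the formula for $G'$ is \eqref{prof}.

Put $\chi=G/(r^NF)$ and $P=r|F'|/F$. Since $I\ge r^NF/N$, we have $0<\chi\le b/N$, and
$$rI'=r^NF=\frac{(N-b)I}{1-\chi}.$$
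This gives $I\ge cr^{N-b}$ and $F\ge cr^{-b}$ for $r\ge1$. It also gives the matching upper bounds, provided that $\int_1^\infty\chi\,dr/r<\infty$. For $r\ge1$,
$$\chi=P^{m-1}r^{-m}F^{m-2}\le CP^{m-1}r^{-\min\{m,\mu(b)\}}.$$
Together with $\chi<1$, this implies $\chi\le C(1+P)r^{-\delta}$ for some $\delta>0$. Since $\int_1^rP\,ds/s=\log(F(1)/F(r))\le C+b\log r$, the integral converges.
\end{proof}

Given $a\in\R$ and $\theta,\kappa_0>0$, let
\begin{equation}\label{w}
w(x,t)=\kappa F_b(r),\qquad r=|x|/\rho(t),\qquad\kappa=\kappa_0\rho^{-a},\qquad\rho'=\theta\kappa^{m-2}\rho^{1-m}.
\end{equation}
By \eqref{prof},
\begin{equation}\label{Lw}
w_t-\Delta_mw=\kappa^{m-1}\rho^{-m}\big[(b-a\theta)F_b+(\theta-1)r|F_b'|\big].
\end{equation}
The choice $a=b=N$, $\theta=1$ gives the Barenblatt solutions of $w_t=\Delta_mw$.

\begin{lemma}\label{Lex}
Suppose that $\sigma\ne m-1$, $a_*<b$, $\mu(a_*)\ge0$ and
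\begin{equation}\label{crit}
(|\cdot|^{-\beta}\ast F_b^p)\,F_b^q\le C\big(F_b+r|F_b'|\big).
\end{equation}
Then \eqref{main} has a nontrivial solution of the form \eqref{w}.
\end{lemma}

\begin{proof}
Take $a=a_*$, $\rho(0)=1$, and $\theta>1$ with $a_*\theta<b$. The equation $\rho'=\theta\kappa_0^{m-2}\rho^{1-\mu(a_*)}$ has a global solution. We have $\kappa^\sigma\rho^\alpha=\kappa_0^{\sigma-m+1}\kappa^{m-1}\rho^{-m}$. So \eqref{Kup}, \eqref{crit} and \eqref{Lw} give
$$(K\ast w^p)w^q\le C\kappa^\sigma\rho^\alpha\big(F_b+r|F_b'|\big)\le C\kappa_0^{\sigma-m+1}(w_t-\Delta_mw).$$
Choose $\kappa_0$ small if $\sigma>m-1$, and large if $\sigma<m-1$.
\end{proof}

\noindent{\it Proof of Theorem \ref{T2}: existence.}
In all cases $a_*<N$ and $\mu(a_*)\ge0$, by \eqref{ids}. It remains to choose $b$ and check \eqref{crit}.

In case (iii) take $b=N$. The profile has compact support, so the convolution is bounded. Also
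$$F_N+r|F_N'|=F_N+r^{m'}F_N^{1/(m-1)}\ge cF_N^{1/(m-1)}\ge cF_N^q.$$

In case (i) with $q\ge1$ take $b=N$ again. If $m<2$, then $F_N$ decays like $r^{-m/(2-m)}$ and $pm/(2-m)>\alpha$. So for $m\le2$ the convolution is bounded by \eqref{conv}, while $F_N^q\le F_N$.

In the remaining cases $q<1$ and $a_*(1-q)<\beta$. Choose $b\in(a_*,N)$ with $b(1-q)<\beta$, and put $\gamma=\alpha+b(1-q)\in(\alpha,N)$. By \eqref{ids}, $bp-\gamma=b(\sigma-1)-\alpha>0$. Lemma \ref{Lprof} and \eqref{conv} then give $|\cdot|^{-\beta}\ast F_b^p\le C(1+r)^{-b(1-q)}\le CF_b^{1-q}$. \qed

\medskip

For the nonexistence part, suppose that $u$ is a nontrivial solution, and write $F=F_N$. Since $u_t\in L^m_{\rm loc}(Q)$, the map $t\mapsto u(\cdot,t)$ is continuous from $(0,\infty)$ into $L^m_{\rm loc}(\R^N)$. Inequalities involving $u(\cdot,t)$ are meant a.e. in $x$.

\begin{lemma}\label{Lcomp}
Let $\Omega$ be $\R^N$ or the exterior of a ball, and let $0<s_1<s_2$. Let $w$ be locally Lipschitz on $\overline\Omega\times[s_1,s_2]$, with $\Delta_mw$ locally bounded and $w\to0$ as $|x|\to\infty$, uniformly in $t$. Suppose that $w\le u$ on the parabolic boundary and that, for some $\Lambda\ge0$,
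$$w_t-\Delta_mw\le f+\Lambda(w-u)\quad\mbox{a.e. on }\{w>u\}.$$
Then $w\le u$ in $\Omega\times[s_1,s_2]$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ the function $z=(w-u-\varepsilon e^{\Lambda t})_+$ is bounded, has bounded support and vanishes on the parabolic boundary. Test both inequalities with $z$ times a cut-off in $t$. The monotonicity of $\xi\mapsto|\xi|^{m-2}\xi$ gives $\frac d{dt}\int z^2\le2\Lambda\int z^2$. Hence $z=0$.
\end{proof}

We say that a pair $(k,R)$ is {\it reached} at time $t$ about $x_0$ if $u(x,t)\ge kF(|x-x_0|/R)$ in $\R^N$. The centre is $x_0=0$ unless stated otherwise. We also put
$$D(k,R)=k^{\sigma-m+1}R^{m+\alpha},$$
which measures the source against the diffusion at height $k$ and scale $R$.

\begin{lemma}\label{LB}
After a translation in $x$, there are $M,t_1>0$ such that, for $t\ge t_1$, $u$ lies above a Barenblatt solution $U=M\rho^{-N}F(|x|/\rho)$. In particular $(MR^{-N},R)$ is reached for every large $R$, and
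\begin{equation}\label{DB}
D(MR^{-N},R)=M^{\sigma-m+1}R^{N(\sigma_F-\sigma)}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $s>0$ and a ball $B$ in which $u(\cdot,s)\not\equiv0$. Let $v$ solve $v_t=\Delta_mv$ in $B\times(s,\infty)$, with zero lateral data and $v(\cdot,s)=\min\{u(\cdot,s),1\}$. Then $v\not\equiv0$, and $0\le v\le\min\{u,1\}$ by the argument of Lemma \ref{Lcomp}. Bounded weak solutions of $v_t=\Delta_mv$ are locally H\"older continuous for every $m>1$ \cite[Chapters III and IV]{DB}. So, after a translation, $u\ge k_0>0$ in some cylinder $B_{2r_0}\times[t_0,t_1]$.

Let $\lambda=\mu(N)$ and $\rho=(\lambda M^{m-2}(t-t_0))^{1/\lambda}$. The function $r^NF(r)$ is bounded and tends to $0$ at infinity. Hence $U\le CM|x|^{-N}$, and $U\to0$ uniformly in $\{|x|\ge r_0\}$ as $t\downarrow t_0$. Also $U(\cdot,t_1)\le CM^{m/\lambda}$. For small $M$, Lemma \ref{Lcomp} gives $U\le u$ in $\{|x|>r_0\}\times[t_0,t_1]$, and $U(\cdot,t_1)\le k_0\le u(\cdot,t_1)$ in $B_{r_0}$. Apply Lemma \ref{Lcomp} again, in $\R^N$ and for $t\ge t_1$.
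\end{proof}

We also need a compactly supported barrier. Let $z=(1-|x|^{m'})_+$ and $\phi=z^{m'+1}$. Then $-\Delta_m\phi=Cz^{m-1}\big(Nz-mm'(1-z)\big)$, which is nonpositive for small $z$. Hence $-\Delta_m\phi\le C_0\phi$, and for $\kappa(t)>0$,
\begin{equation}\label{phi}
(\partial_t-\Delta_m)\big[\kappa(t)\phi(x/R)\big]\le\big(\kappa'+C_0\kappa^{m-1}R^{-m}\big)\phi(x/R).
\end{equation}

\begin{lemma}\label{Lup}
Suppose that $u(\cdot,s)\ge k>0$ in $B_R$, and let $T=k^{2-m}R^m$. Then $u\ge ck$ in $B_{R/2}\times[s,s+cT]$. If moreover $R\ge1$ and $\sigma>\max\{1,m-1\}$, then $D(k,R)\le C$. The constants do not depend on $s,k,R$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{phi} and Lemma \ref{Lcomp}, with $\kappa=k(1-C_0(t-s)/T)$ and $t-s\le T/(2C_0)$. For the second, apply Lemma \ref{L1} to $u(\cdot,s+\cdot)$ and the function $\psi$ of Lemma \ref{L3}, with $a>N$ and $\nu=\mu(a)>0$. Since $\psi=k$ in $B_R\times(0,T)$, Lemma \ref{L2} and the first claim give
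$$cTR^{2N-\beta}k^\sigma\le\iint f\,h(u/\psi)\le CkR^N.$$
This is the desired bound.
\end{proof}

The next lemma shows how the source improves a reached pair. On $\{F>0\}$ let
$$P(r)=\frac{r|F'|}{F}=\frac{r^{m'}}{1-\frac{m-2}mr^{m'}}.$$
This function increases from $0$ to $\infty$ if $m\ge2$, and from $0$ to $m/(2-m)>N$ if $m<2$.

\begin{lemma}\label{Lstep}
Let $a<N$, $\frac12\le\theta<1$, $y>0$ and $\ell>1$ satisfy
$$F(\ell y)>0,\qquad(1-\theta)P(y)\ge N-a\theta.$$
Suppose that $(k,R)$ is reached at time $s$ about $x_0$, and put
$$\tau=\frac{k^{2-m}R^m}{\theta}\int_1^\ell\xi^{\mu(a)-1}d\xi,\qquad Z=B_{\ell yR}(x_0)\times[s,s+\tau].$$
Then $u\ge c_1k$ in $Z$. If
\begin{equation}\label{hyp}
f\ge C_1(N-a\theta)k^{m-1}R^{-m}\quad\mbox{in }Z,
\end{equation}
then $(\ell^{-a}k,\ell R)$ is reached at time $s+\tau$ about $x_0$. Condition \eqref{hyp} holds whenever $R\ge1$ and $D(k,R)\ge C_2(N-a\theta)$. The constants $c_1,C_1,C_2$ depend only on $y$, $\ell$, an upper bound for $|a|$, and the data of the problem.
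\end{lemma}

\begin{proof}
Compare $u$ with the Barenblatt solution that equals $kF(|x-x_0|/R)$ at time $s$. Its scale $\rho$ stays in $[R,CR]$ up to time $s+\tau$, so $u\ge c_1k$ in $Z$. For $R\ge1$ this and \eqref{Klow} give $f\ge ck^\sigma R^\alpha=cD(k,R)k^{m-1}R^{-m}$ in $Z$, which proves the assertion on $C_2$.

Now let $w$ be as in \eqref{w}, centred at $x_0$, with $b=N$, $\rho(s)=R$ and $\kappa(s)=k$. Then $\rho(s+\tau)=\ell R$. By \eqref{Lw},
$$w_t-\Delta_mw=\kappa^{m-1}\rho^{-m}F(r)\big[N-a\theta-(1-\theta)P(r)\big]\le C_1(N-a\theta)k^{m-1}R^{-m}{\bf 1}_Z,$$
because the bracket is nonpositive for $r\ge y$. Under \eqref{hyp}, Lemma \ref{Lcomp} gives $w\le u$.
\end{proof}

\begin{lemma}\label{Lpos}
If $m\le2$ or $q<1/(m-1)$, then $u$ is bounded away from zero on compact subsets of $\R^N\times(t_1,\infty)$.
\end{lemma}

\begin{proof}
For $m\le2$ this follows from Lemma \ref{LB}. Let $m>2$, and fix $L>1$ and $t_2>t_1$. By Lemma \ref{LB}, $K\ast u^p\ge\omega>0$ in $B_{L+1}\times[t_1,t_2]$.

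Take $a=-1$, $\theta=1/2$ and admissible $y,\ell$ in Lemma \ref{Lstep}. For small $R$ define $k$ by
$$C_1(N+\tfrac12)k^{m-1}R^{-m}=\omega(c_1k)^q.$$
Thus $k^{m-1-q}=cR^m$, and \eqref{hyp} holds as long as $Z\subset B_{L+1}\times[t_1,t_2]$. Since $k\to0$ as $R\to0$, the pair $(k,R)$ is reached at time $t_1$ when $R$ is small.

We have $\ell F(r/\ell)>F(r)$ on the compact support of $F$. So there is $\delta>0$ such that $\ell F(|x|/\ell)\ge F(|x-x'|)$ for all $x$ and all $|x'|\le\delta$. By Lemma \ref{Lstep}, if $(k,R)$ is reached about $x_0\in B_L$, then a time $\tau$ later it is reached about every point within distance $\delta R$ of $x_0$. After $n=\lceil L/(\delta R)\rceil$ steps it is reached about every point of $B_L$. The total time is
$$n\tau\le Ck^{2-m}R^{m-1}=Ck^{(1-q(m-1))/m},$$
which is less than $t_2-t_1$ for small $R$. Comparison with Barenblatt solutions centred at the points of $B_L$ then bounds $u$ from below on $B_L\times[t_2,t_3]$, for every $t_3$.
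\end{proof}

\begin{lemma}\label{Ltail}
Assume $q<\min\{1,1/(m-1)\}$. Let $b>0$ with $\mu(b)>0$, let $t_1<s_1<s_2$, and let $\omega$ be positive and continuous on $[s_1,s_2]$. Suppose that, for all large $R$,
$$K\ast u^p\ge\omega(t)R^{-b(1-q)}\quad\mbox{in }B_{2R}\times[s_1,s_2].$$
Then, for all large $R$ and with $c=c(m,q)$,
$$u(x,t)\ge c\Big(\int_{s_1}^t\omega\Big)^{1/(1-q)}R^{-b}\quad\mbox{in }B_R\times[s_1,s_2].$$
\end{lemma}

\begin{proof}
By Lemma \ref{Lpos} there is $\kappa_0\in(0,R^{-b}]$ with $u(\cdot,s_1)\ge\kappa_0$ in $B_{2R}$. If $m<2$, then $b<m/(2-m)$, and by Lemma \ref{LB} we can take $\kappa_0$ to be a fixed multiple of $R^{-m/(2-m)}$. Define $\kappa(t)$ by
$$\kappa^{1-q}=\kappa_0^{1-q}+\frac{1-q}2R^{-b(1-q)}\int_{s_1}^t\omega,$$
so that $\kappa'=\frac12\omega R^{-b(1-q)}\kappa^q$ and $\kappa_0\le\kappa\le CR^{-b}$.

The quantity $\kappa^{m-1-q}R^{b(1-q)-m}$ tends to $0$ as $R\to\infty$, uniformly in $t$. Indeed, it is at most $CR^{-\mu(b)}$ if $q\le m-1$. If $q>m-1$, then $m<2$ and it is at most $CR^{(1-q)(b-m/(2-m))}$. So by \eqref{phi} and $\phi\le\phi^q$, the function $w=\kappa\phi(x/2R)$ satisfies
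$$w_t-\Delta_mw\le\omega R^{-b(1-q)}w^q$$
for large $R$. On the other hand, $f\ge\omega R^{-b(1-q)}u^q$ in $B_{2R}\times[s_1,s_2]$. Since $u$ is bounded away from zero there, $w^q-u^q\le C(w-u)$ on $\{w>u\}$. Lemma \ref{Lcomp} gives $u\ge w$.
\end{proof}

\noindent{\it Proof of Theorem \ref{T2}: nonexistence.}
If none of (i)--(iii) holds, we are in one of the five cases below. We use the following observation. If $u\ge c(1+|x|)^{-b}$ on a time interval and $bp\le\alpha$, then $K\ast u^p\equiv\infty$ there, which contradicts $f\in L^1_{\rm loc}(Q)$.

\smallskip
{\it Case 1: $m<2$ and $p\le\alpha(2-m)/m$.} By Lemma \ref{LB}, the observation applies with $b=m/(2-m)$.

\smallskip
{\it Case 2: $\max\{1,m-1\}<\sigma\le\sigma_F$.} A reached pair gives $u\ge F(1)k$ in $B_R$, and $F(1)>0$. So by Lemma \ref{Lup}, $D$ is bounded on reached pairs with $R\ge1$. If $\sigma<\sigma_F$, this contradicts \eqref{DB}.

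Let $\sigma=\sigma_F$, so that $D(k,R)=(kR^N)^{\sigma-m+1}$. Fix $y$ and $\ell>1$ with $P(y)>N$ and $F(\ell y)>0$. For small $\varepsilon>0$ take
$$\theta=1-\varepsilon,\qquad a=N-\varepsilon(P(y)-N).$$
Then $N-a\theta\le\varepsilon P(y)$, so Lemma \ref{Lstep} applies, with $C_2$ independent of $\varepsilon$. Choose $\varepsilon$ with $C_2\varepsilon P(y)\le M^{\sigma-m+1}$. Starting from $(MR^{-N},R)$ with $R$ large, we can apply the lemma indefinitely, because each step multiplies $kR^N$ by $\ell^{N-a}>1$. Hence $D$ is unbounded on reached pairs, a contradiction.

\smallskip
{\it Case 3: $m>2$ and $1-\alpha(m-2)/m<\sigma\le m-1$.} We can choose $b>m/(m-2)$ with $b(m-1-\sigma)\le m+\alpha$. Use Lemma \ref{Lstep} with $a=-b$, $\theta=1/2$ and $P(y)=2N+b$. By \eqref{DB}, some reached pair $(k,R)$ with $R\ge1$ has $D(k,R)\ge C_2(N+b/2)$. A step does not decrease $D$, so all the pairs $(\ell^{nb}k,\ell^nR)$ are reached. The $n$-th step takes a time $C\ell^{n(m-b(m-2))}$, and these times are summable. Thus $\int_{B_1}u(x,t)\,dx$ is unbounded on a compact interval of $(0,\infty)$, which is impossible.

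\smallskip
{\it Case 4: $\sigma\le1$, and either $m\le2$ or $q<1/(m-1)$.} Here $q<1$, and Lemma \ref{Ltail} is available. Call $b>0$ a {\it decay bound} if on each compact subinterval of $(t_1,\infty)$ we have $u\ge c(1+|x|)^{-b}$ for some $c>0$.

If $m<2$, then $m/(2-m)$ is a decay bound by Lemma \ref{LB}. If $m\ge2$, then $\beta/(1-q)$ is one by Lemmas \ref{Lpos} and \ref{Ltail}, because $K\ast u^p\ge cR^{-\beta}$ in $B_{2R}$.

Let $b$ be a decay bound, with $b\le m/(2-m)$ if $m<2$. By the observation, $bp>\alpha$. Also $K\ast u^p\ge cR^{\alpha-bp}$ in $B_{2R}$. Put $b'=(bp-\alpha)/(1-q)$. Since $p\le1-q$, we have $0<b'\le b-\alpha$, and $\mu(b')>0$. By Lemma \ref{Ltail}, $b'$ is again a decay bound. This descent cannot continue forever, so we have a contradiction.

\smallskip
{\it Case 5: $\sigma>\sigma_F$, \eqref{tail} fails, and either $m\le2$ or $q<1/(m-1)$.} Then $q<1$ and $b:=\beta/(1-q)\le a_*<N$, so $\mu:=\mu(b)>0$. As in Case 4, Lemma \ref{Ltail} gives a time $s>t_1$ such that
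\begin{equation}\label{last}
u(\cdot,s)\ge cR^{-b}\quad\mbox{in }B_R\mbox{ for all large }R.
\end{equation}
Lemma \ref{Lup} forces $b\ge a_*$. Hence $b=a_*$, and \eqref{ids} gives $bp=N+\mu$.

For large $t$, apply the first part of Lemma \ref{Lup} to \eqref{last}, with $R=R_t:=Ct^{1/\mu}$ and $C$ large. We obtain $u(\cdot,t)\ge cR_t^{-b}$ in $B_{R_t/2}$. So there is $s_1>s$ such that
$$\int_{B_{R_t}}u^p(x,t)\,dx\ge cR_t^{N-bp}=\frac ct\qquad\mbox{for }t\ge s_1.$$
Given $s_2>s_1$, it follows that $K\ast u^p\ge ct^{-1}R^{-\beta}$ in $B_{2R}\times[s_1,s_2]$ for all large $R$, with $c$ independent of $s_2$. By Lemma \ref{Ltail},
$$u(\cdot,s_2)\ge c\big(\log(s_2/s_1)\big)^{1/(1-q)}R^{-a_*}\quad\mbox{in }B_R\mbox{ for all large }R.$$
For large $s_2$ this contradicts the bound $D\le C$ of Lemma \ref{Lup}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{C1}.}
Necessity follows from Theorem \ref{T2} with $m=2$. Conversely, let $w$ be the solution of the inequality given by Lemma \ref{Lex}. Both $w$ and $(|x|^{-\beta}\ast w^p)w^q$ are bounded. Take $0\le u_0\le w(\cdot,0)$ with $u_0\not\equiv0$, and define $v_0=0$ and
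$$v_{n+1}(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}\big[(|x|^{-\beta}\ast v_n^p)v_n^q\big](s)\,ds.$$
The sequence increases, and it stays below $w$ by the maximum principle. Its limit solves the equation with a bounded right side, so it belongs to $\mathcal S$ by parabolic regularity. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{C2}.}
The operator is weakly $2$-coercive, so the first claim follows from Theorem \ref{T1}. For the second, take the Gaussian $w$ of Lemma \ref{Lex} with $m=2$ and $b=N$. Since $\rho\ge1$ and $\kappa\le\kappa_0$,
$$|L_\A w-\Delta w|\le C|\nabla w|^2|D^2w|\le C\kappa_0^2\,\kappa\rho^{-2}F_N.$$
For small $\kappa_0$ this error is absorbed by the right side of \eqref{Lw}. \qed

\section{Proof of Theorem \ref{T3}}

(i) Let
$$\A(x,z,\xi)=\frac{m'|z|}{m'|z|+|x||\xi|}\,|\xi|^{m-2}\xi,$$
with $\A=0$ where the denominator vanishes. The fraction lies in $[0,1]$, so \eqref{coer} holds with $c_0=1$. Define $w$ by \eqref{w} with the profile $F=(1-r^{m'}/m')_+$. On $\{F>0\}$ we have $|F'|^{m-1}=r$ and $r|F'|=m'(1-F)$. Therefore
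$$\A(x,w,\nabla w)=-\kappa^{m-1}\rho^{-m}F(r)\,x.$$
This is the same expression as for the Barenblatt profile, so $w_t-L_\A w$ is given by \eqref{Lw} with $b=N$. Since $F$ has compact support and $F+r|F'|\ge1$ on $\{F>0\}$, \eqref{crit} holds for all $p,q>0$. The proof of Lemma \ref{Lex} now gives a solution.

\smallskip
(ii) Here $q<1$. Take $\A=0$ and $u=k(t)z$, where $z=(2-e^{-t}-|x|)_+$, $k(0)=1$ and $k'/k=\Lambda e^{t(1-q)/q}$. Using $X+Y\ge X^qY^{1-q}$ on $\{z>0\}$, we get
$$u_t=k\big(\Lambda e^{t(1-q)/q}z+e^{-t}\big)\ge\Lambda^qkz^q.$$
Also $f\le Ck^\sigma z^q\le Ckz^q$. It suffices to take $\Lambda$ large.

\smallskip
(iii) We confine the solution to a thin horn. Write $x=(s,x')\in\R\times\R^{N-1}$ and $\langle s\rangle=(1+s^2)^{1/2}$. Put $d=m(\sigma-1)/(m-2)\in(0,\beta/2)$ and
$$\omega(s)=\langle s\rangle^{d-1},\qquad\eta=\frac{|x'|^{N-1}}{\omega(s)},\qquad{\bf e}=\Big(1,\ \frac{\omega'}{(N-1)\omega}\,x'\Big).$$
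Then ${\bf e}\cdot\nabla\eta=0$, ${\rm div}({\bf e}/\omega)=0$, and ${\bf e}$ is bounded on the horn $\{\eta<1\}$. For $\Lambda$ large let $k=e^{\Lambda t}$ and $R=k^{(m-2)/m}$, so that $R^d=k^{\sigma-1}$. Define
$$u=k\Phi\zeta,\qquad\Phi=(1-|s|/R)_+,\qquad\zeta=\min\big\{1,\ \Lambda k^{\sigma-1}\big(e^t(1-\eta)-1\big)_+\big\}.$$
The cross-section of the horn has measure $C\omega(s)$. Using $q\ge1$ and \eqref{conv} in dimension one, we find
$$f\le Ck^\sigma\Phi\zeta\int_\R|s-s'|^{-\beta}\omega(s')\,ds'\le C_1k^\sigma\langle s\rangle^{d-\beta}\Phi\zeta,$$
with $C_1$ independent of $\Lambda$. The function $j(s)=C_1\int_0^s\langle s'\rangle^{2d-\beta-1}ds'$ is bounded, because $2d<\beta$. Let $V=-k^\sigma\zeta^m\Phi\,j\,{\bf e}/\omega$. On $\{u>0\}$ we have $|j|/\omega\le CR^{1-d}$, and hence
$$-{\rm div}\,V\ge C_1k^\sigma\langle s\rangle^{d-\beta}\Phi\zeta^m-Ck\zeta^m,\qquad u_t\ge\frac{m-2}m\Lambda k\zeta+k\Phi\zeta_t.$$
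Where $0<\zeta<1$ we have $\zeta_t\ge\Lambda k^{\sigma-1}$. Considering $\zeta=1$ and $\zeta<1$ separately, we obtain $u_t-{\rm div}\,V\ge f$ for large $\Lambda$.

It remains to write $V$ as $\A(x,u,\nabla u)$. On $\{u>0\}$ we have ${\bf e}\cdot\nabla u=-k\zeta\,{\rm sgn}(s)/R$. So
$$V=\vartheta\,|{\bf e}\cdot\nabla u|^{m-2}({\bf e}\cdot\nabla u)\,{\bf e},\qquad\vartheta(x,t)=u\,k^{\sigma-m}R^{m-1}\frac{|j|}{\omega}\le Ck^{\sigma-m+1}R^{m-d}=C.$$
For $x$ in the horn, $u(x,\cdot)$ vanishes up to some time and then increases strictly to infinity. Thus, for $z>0$, the equation $u(x,t)=z$ defines $t=t(x,z)$, continuously in $z$. Set
$$\A(x,z,\xi)=\vartheta(x,t(x,z))\,|{\bf e}\cdot\xi|^{m-2}({\bf e}\cdot\xi)\,{\bf e}$$
for $\eta<1$ and $z>0$, and $\A=0$ otherwise. This is a Carath\'eodory map, since $\vartheta\to0$ as $z\downarrow0$. It satisfies \eqref{coer}, since $\vartheta$ and ${\bf e}$ are bounded.

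\smallskip
(iv) Write $x=(x',x_N)$ and take $\A=(\xi_1,\dots,\xi_{N-1},0)$. Theorem \ref{T2} in dimension $N-1$, with kernel $C|x'|^{-\beta}$, provides a solution $v(x',t)$. Let $\chi=(1-2|x_N|)_+$ and $u=\chi v$. Then $K\ast u^p\le C|x'|^{-\beta}\ast v^p$, the last convolution being taken in $\R^{N-1}$. Also $u^q\le\chi v^q$. Hence $u$ solves \eqref{main}.

\smallskip
Finally, let $m<N$ and $\sigma>\sigma_S$. Then $0<a_*<(N-m)/(m-1)$, and $v=(1+|x|^{m'})^{-a_*/m'}$ satisfies
$$-\Delta_mv\ge c\big(N-m-a_*(m-1)\big)(1+|x|)^{-a_*(m-1)-m}.$$
Since $a_*\sigma=a_*(m-1)+m+\alpha>\alpha$, we can choose $p<\sigma$ with $\alpha<a_*p<N$, and we put $q=\sigma-p$. By \eqref{conv}, $(K\ast v^p)v^q\le C(1+|x|)^{-a_*(m-1)-m}$. As $\sigma>m-1$, the function $\varepsilon v$ is a stationary solution for small $\varepsilon>0$. \qed

\end{document}
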